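\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{microtype,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cc}{\mathbf c}
\newcommand{\Wa}{W_{\mathrm a}}
\newcommand{\HH}{\mathcal H}
\newcommand{\St}{\mathcal S}
\newcommand{\M}{\mathcal M}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\title[The second lowest two-sided cell]{Elements, left cells and based ring of the second lowest two-sided cell}
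\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We describe the second lowest two-sided cell of an affine Weyl group of arbitrary type. We determine its elements, its left cells and its distinguished involutions, and we give an explicit isomorphism from its asymptotic ring to a matrix ring over the representation ring of the reductive centralizer of a minimal nilpotent element. We also prove Lusztig's connectedness conjecture for its left cells. In simply laced types, an element lies in the cell exactly when the roots at which its alcove form vanishes form a nonempty set containing no subsystem of rank two. The key step is to compute the leading terms of Kazhdan--Lusztig basis elements on a periodic module, and the way these terms change with the direction.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $G$ is a simple and simply connected algebraic group over $\C$ of rank at least two. We write $\Phi$ for its roots, $P\supset Q$ for the weight and root lattices, and $W_0$ for the Weyl group. If $\Phi$ is simply laced, every root counts as long. The groups $\Wa=W_0\ltimes Q$ and $W=W_0\ltimes P$ act on $P\otimes\mathbb R$ and permute the hyperplanes $H_{\gamma,k}=\{\xi:\pair\xi{\gamma^\vee}=k\}$, where $\gamma\in\Phi$ and $k\in\Z$. Let $A_0$ be the fundamental alcove. For $w\in W$ let $k_\gamma(w)$ be the integer part of $\pair\xi{\gamma^\vee}$ for $\xi\in wA_0$, and put
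\[
 Z(w)=\{\gamma\in\Phi:k_\gamma(w)=k_\gamma(1)\}.
\]
Thus $\gamma\in Z(w)$ when no hyperplane $H_{\gamma,k}$ separates $A_0$ from $wA_0$.

The two-sided cells of $W$ are indexed by the nilpotent orbits of $G$ \cite{Lus89}, compatibly with the partial orders \cite{Bez09}. Let $\cc_0$ be the cell of the zero orbit and $\cc$ the cell of the minimal nonzero orbit. The lowest cell $\cc_0$ is understood completely. Shi proved that $w\in\cc_0$ if and only if $Z(w)=\emptyset$ and found its left cells \cite{Shi87,Shi88}, and Xi computed its based ring \cite{Xi90}.

Less is known about the second lowest cell $\cc$. Shi proved that it has at most $|W_0|/2$ left cells \cite{Shi11}. Xie and Zhou recently proved equality, by showing that the asymptotic ring $J_\cc$ is a matrix ring of this size over the representation ring $R(F)$ of the reductive centralizer $F$ of a minimal nilpotent element \cite{XZ26}. As they point out, their argument gives no rule that attaches a matrix unit and a representation to a given $w\in\cc$. Such a rule was found in type $A$ by Xi \cite{Xi02}, and for $G=\Sp_{2n}$ by Parkinson \cite{Par26}.

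We find the elements of $\cc$, and the rule, in every type. The first answer is simplest when there is one root length.

\begin{theorem}\label{thm:ade}
Suppose that $\Phi$ is simply laced. An element $w\in W$ lies in $\cc$ if and only if $Z(w)$ is nonempty and contains neither two orthogonal roots nor a subsystem of type $A_2$.
\end{theorem}

A subset of $\Wa$ is \emph{left-connected} if any two of its elements are joined inside it by successive left multiplications by simple reflections. Lusztig conjectured that every left cell of $\Wa$ is left-connected \cite{Kat83}. Shi proved this in type $A$ \cite{Shi86} and for $\cc_0$ \cite{Shi88}, and Xi showed that each left cell has finitely many left-connected components \cite{Xi89}.

\begin{theorem}\label{thm:connected}
For every $G$, each left cell of $\Wa$ contained in $\cc$ is left-connected.
\end{theorem}

Both theorems come from a parametrization of $\cc$, whose ingredients are defined in Section~\ref{sec:strips}. Fix a long root $\alpha$ and consider the strip $\St=\{x\in W:k_\alpha(x)=0\}$. The weight group $\Lambda=P/\Z\alpha$ of $F$ acts freely on $\St$, and the orbit set is $Y=\langle s_\alpha\rangle\backslash W_0$. A \emph{pair} is a $\Lambda$-orbit $[x',x]$ in $\St\times\St$; it determines the element $x'^{-1}x$ of $W$.

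The root hyperplanes cut the dominant chamber of $F$ into chambers $\nu_i$, indexed by the set $I$ of long simple roots. Each $i$ gives a degree $\deg_i$ on pairs. We call $[x',x]$ an \emph{$i$-presentation} of $w$ if $w=x'^{-1}x$ and $\deg_i[x',x]=\ell(w)$. For adjacent $i,j\in I$ there is a permutation $\tau_{ij}$ of the pairs, which moves each of $x'$ and $x$ by one reflection. A \emph{family} is a collection of pairs $p=(p_i)_{i\in I}$ with $p_j=\tau_{ij}p_i$. Since $I$ is a tree, any one member determines the family. Finally, each simple root $\beta$ of $F$ gives an integer $q_\beta(p)$, read off in a plane. The family is \emph{dominant} if all $q_\beta(p)\geq1$.

\begin{theorem}\label{thm:elements}
Let $p$ be a dominant family, and choose $i$ for which $\deg_ip_i$ is maximal. Then $p_i$ is an $i$-presentation of an element $w(p)$, which does not depend on this choice. The map $p\mapsto w(p)$ is a bijection from the set of dominant families onto $\cc$. Every $w\in\cc$ has a presentation, and each of its presentations is a member of the family $p(w)$ corresponding to $w$.
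\end{theorem}

Fix $i_0\in I$. For $w\in\cc$ write $p(w)_{i_0}=[x',x]$, let $y(w)\in Y$ be the orbit of $x$, and put $q_\beta(w)=q_\beta(p(w))$. Let $V_\mu$ be the irreducible representation of $F$ with highest weight $\mu\in\Lambda$.

\begin{theorem}\label{thm:ring}
\begin{enumerate}
\item The left cells in $\cc$ are the fibers of the surjection $y:\cc\to Y$.
\item The distinguished involutions in $\cc$ are the involutions $w\in\cc\cap\Wa$ with $q_\beta(w)=1$ for all $\beta$.
\item There is an isomorphism of based rings
\[
 J_\cc\xrightarrow{\ \sim\ }\Mat_Y(R(F)),\qquad
 t_w\longmapsto E_{y(w^{-1}),\,y(w)}\otimes[V_{\mu(w)}],
\]
where $\pair{\mu(w)}{\beta^\vee}=q_\beta(w)-1$ for every simple root $\beta$ of $F$.
\end{enumerate}
\end{theorem}

Outside types $A$ and $C$ the last equations determine $\mu(w)$. In those two types $F$ has nontrivial characters, and $\mu(w)$ is given by \eqref{eq:mu}.

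The proof uses Lusztig's periodic module on the alcoves of a strip \cite{Lus97}. Alcove paths in such modules were used to recognize cells by Guilhot, Little and Parkinson \cite{GLP}, and the leading terms below are analogues of the highest weights in \cite{BL}. Alcove forms already underlie Shi's work on $\cc$ \cite{Shi11,Shi23}. In type $A$ the maps $\tau_{ij}$ play the part of combinatorial $R$-matrices, and the isomorphism of based rings is also described in \cite{KP}. We claim no novelty for type $A$ or for $\Sp_{2n}$. The theorem of Xie and Zhou is an input: it shows that each basis element of $\cc$ acts on the periodic module with rank one, so that its leading term splits into a left and a right part.

We do not settle the connectedness conjecture for the higher cells. Remark~\ref{rem:limits} explains where the argument stops.

Section~\ref{sec:cells} collects the facts on cells that we use, and Section~\ref{sec:strips} defines families. The leading terms are computed in Section~\ref{sec:periodic} and compared across walls in Section~\ref{sec:walls}. The theorems are deduced in Section~\ref{sec:proof}.

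\section{Cells and based rings}\label{sec:cells}

For $x',x\in W$ put $n_\gamma(x',x)=k_\gamma(x)-k_\gamma(x')$. If $\bar g$ is the linear part of $g\in W$, then
\begin{equation}\label{eq:length}
 \ell(x'^{-1}x)=\tfrac12\sum_{\gamma\in\Phi}|n_\gamma(x',x)|,\qquad
 n_\gamma(gx',gx)=n_{\bar g^{-1}\gamma}(x',x).
\end{equation}
Let $\Omega\subset W$ be the subgroup of elements of length zero. The right cells of $W$ are the sets $\Gamma\Omega$, with $\Gamma$ a right cell of $\Wa$.

Let $\HH$ be the Hecke algebra of $W$ over $\Z[v^{\pm1}]$, with $(T_s-v)(T_s+v^{-1})=0$, and let $C_w$ be the Kazhdan--Lusztig basis with $C_s=T_s+v^{-1}$ \cite{KL79}. Setting $v=-1$ turns $\HH$ into $\Z[W]$ and $C_w$ into an element
\[
 B_w\in w+\sum_{w'<w}\Z w'.
\]
The $B_w$ with $w\in\cc\cup\cc_0$ span an ideal, and so do those with $w\in\cc_0$. We denote the quotient of the first by the second by $\HH_\cc$. The asymptotic ring $J_\cc$ has basis $\{t_w:w\in\cc\}$ \cite{Lus87}.

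Fix a long root $\alpha$, a maximal torus $T$, and an $\mathfrak{sl}_2$-triple in the root spaces of $\pm\alpha$ and their bracket. Let $F$ be its centralizer. By \cite[Proposition~4.1]{XZ26}, $F=F^\circ Z(G)$, and $T_F=T\cap F$ is the kernel of $\alpha$. Its character group is $\Lambda=P/\Z\alpha$. The roots of $F$ are the roots orthogonal to $\alpha$, and its Weyl group $W_F$ is the stabilizer of $\alpha$ in $W_0$. Choose simple roots $\Delta_F$. The irreducible representations $V_\mu$ of $F$ are indexed by the set $\Lambda^+$ of dominant weights, and we write $\chi_\mu\in\Z[\Lambda]$ for their characters.

\begin{proposition}\label{prop:input}
There are a set $\Y$ with $N=|W_0|/2$ elements and a bijection $\Y\times\Y\times\Lambda^+\to\cc$, written $(y',y,\mu)\mapsto w(y',y,\mu)$, with the following properties.
\begin{enumerate}
\item The map $t_{w(y',y,\mu)}\mapsto E_{y'y}\otimes[V_\mu]$ is an isomorphism of based rings $J_\cc\simeq\Mat_\Y(R(F))$.
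\item Identify $\HH_\cc$ with $\Mat_\Y(R(F))$ by $B_w\mapsto t_w$. Then the product of $a$ and $b$ in $\HH_\cc$ is $a\mathsf Cb$, for a fixed matrix $\mathsf C$.
\item The center $\Z[P]^{W_0}=R(G)$ of $\Z[W]$ acts on $\HH_\cc$ through the restriction map $R(G)\to R(F)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is \cite[Theorem~1.3]{XZ26}. By \cite[2.4]{Lus87}, the left action of $\Z[W]$ on $\HH_\cc$ commutes with right multiplication by $J_\cc$, and the same holds with the sides exchanged. This gives (2), with $\mathsf C$ the square in $\HH_\cc$ of the identity of $J_\cc$.

It also shows that $R(G)$ acts through the center $R(F)$ of $J_\cc$. This action can be computed on the diagonal block of the canonical left cell. That block has a based-ring isomorphism with $R(F)$ under which $R(G)$ acts by restriction \cite{Bez04}, \cite[Section~1.7]{Bez09}. (The specialization $v=-1$ makes $B_w$ the class of a simple perverse sheaf.) After composing (1) entrywise with a based automorphism of $R(F)$, we may assume that it extends this isomorphism. Then (3) holds.
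\end{proof}

In this notation $y$ labels the left cell and $y'$ the right cell. The distinguished involutions are the $w(y,y,0)$, and inversion exchanges $y'$ with $y$ and dualizes $V_\mu$.

Let $\Psi\subset\Phi$ be a parabolic subsystem, that is, the root system of a Levi subgroup $L$. Let $W_\Psi$ be generated by the reflections in the $H_{\gamma,k}$ with $\gamma\in\Psi$, and let $\M_\Psi=\Z[W_\Psi\backslash W]$, a right $W$-module.

\begin{lemma}\label{lem:levi}
If $\Psi\subset Z(w)$, then $B_w$ acts nontrivially on $\M_\Psi$. If $B_w$ acts nontrivially on $\M_\Psi$, then Lusztig's $\mathbf a$-function satisfies $\mathbf a(w)\leq\dim\mathcal B_e$, where $\mathcal B_e$ is the Springer fiber in $G$ of a regular nilpotent element $e$ of $\operatorname{Lie}L$.

Consequently $B_w$ annihilates $\M_{\{\pm\alpha\}}$ for $w\in\cc_0$. For $w\in\cc$, the set $Z(w)$ contains no short root and no parabolic subsystem of rank two.
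\end{lemma}

\begin{proof}
Suppose that $\Psi\subset Z(w)$. Any element of $W_\Psi w$ other than $w$ has its alcove separated from $A_0$ by a hyperplane of $W_\Psi$, and reflecting in that hyperplane shortens it. Hence $w$ is the unique shortest element of the coset, and the coset $W_\Psi w$ has coefficient $1$ in $W_\Psi\cdot B_w$.

For the second assertion we may take $L$ standard. The affine Hecke algebra of $L$ has a module of rank one over $\Z[v^{\pm1}][P/\Z\Psi]$ on which all its generators $C_s$ vanish and the elements of length zero act by their classes. Induce it to $\HH$. The result is free over the same ring and specializes to $\M_\Psi$ at $v=-1$. Its generic fibers are standard modules with nilpotent parameter $e$ \cite[Theorem~6.2]{KL87}. These come from modules over the summand of the asymptotic ring indexed by the cell of $e$, on which $\mathbf a=\dim\mathcal B_e$ \cite[Theorems~4.2 and~4.8]{Lus89}. So $C_w$ annihilates them when $\mathbf a(w)>\dim\mathcal B_e$.

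The last assertions follow because $e$ is nonzero for $\Psi=\{\pm\alpha\}$, and is neither zero nor minimal in the other cases.
\end{proof}

\section{Strips and families}\label{sec:strips}

\subsection{The strip and its chambers}
Put $W_\alpha=W_{\{\pm\alpha\}}$. The strip $\St=\{x\in W:k_\alpha(x)=0\}$ is a set of representatives for $W_\alpha\backslash W$. For $\lambda\in\Lambda$ let $\lambda*x\in\St$ represent the translate of $x$ by $\lambda$. This action is free, and the linear part of $x$ identifies the orbit set with $Y$. For fixed $\lambda$ the map $x\mapsto\lambda*x$ is left multiplication by one element of $W$. Hence $x'^{-1}x$ depends only on the pair $[x',x]$.

The other root hyperplanes cut $H_{\alpha,0}$ into chambers. Each is a face of codimension one of a Weyl chamber, so it has a type, which is a long simple root. The stabilizer of $H_{\alpha,0}$ in $W_0$ is $\langle s_\alpha\rangle\times W_F$. Thus two chambers have the same type exactly when they are $W_F$-conjugate, and the dominant chamber of $F$ contains one chamber $\nu_i$ of each type $i\in I$. Put
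\[
 \Phi_i=\{\gamma\in\Phi:\pair{\nu_i}{\gamma^\vee}>0\},\qquad
 \rho_i=\sum_{\gamma\in\Phi_i}\gamma^\vee.
\]
Then $\Phi_i\cup\{\alpha\}$ is a positive system. Denote its simple roots by $\alpha^i_j$, so that $\alpha^i_i=\alpha$. We have $\pair\alpha{\rho_i}=0$ and $\pair\gamma{\rho_i}>0$ for $\gamma\in\Phi_i$.

The walls of $\nu_i$ correspond to the vertices $j\ne i$ of the Dynkin diagram. The roots vanishing on the wall $j$ form the parabolic subsystem $\Psi$ spanned by $\alpha$ and $\alpha^i_j$. There are two cases.
\begin{itemize}
\item The wall is \emph{inner} if $\Psi$ has type $A_2$. No root of $F$ vanishes on it. The element $g=s_{\alpha^i_j}s_\alpha$ fixes the wall and sends $\alpha^i_j$ to $\alpha$. So the chamber beyond the wall is $\nu_j$, and
\begin{equation}\label{eq:simple}
 \alpha^j_l=g\,\alpha^i_l\qquad\text{for all }l.
\end{equation}
\item The wall is \emph{outer} if $\Psi$ has type $A_1\times A_1$, $B_2$ or $G_2$. Then $\Psi$ contains a unique positive root $\beta$ of $F$, called the root of the wall. It belongs to $\Delta_F$, and every element of $\Delta_F$ is the root of some outer wall.
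\end{itemize}

Write $x'\preceq_ix$ if $n_\gamma(x',x)\geq0$ for all $\gamma\in\Phi_i$, and define
\[
 \deg_i[x',x]=\sum_{\gamma\in\Phi_i}n_\gamma(x',x).
\]
By \eqref{eq:length}, the pair $[x',x]$ is an $i$-presentation of $x'^{-1}x$ exactly when $x'\preceq_ix$.

If $r$ is the reflection in $H_{\delta,k}$, then $k_\gamma(rx)=k_{s_\delta\gamma}(x)+k\pair\delta{\gamma^\vee}$. Therefore
\begin{equation}\label{eq:invariant}
 \sum_{\gamma\in\Sigma}k_\gamma(rx)=\sum_{\gamma\in\Sigma}k_\gamma(x)
 \qquad\text{for every $s_\delta$-stable }\Sigma\subset\Phi.
\end{equation}
In particular $\deg_i[x',\lambda*x]=\deg_i[x',x]+\pair\lambda{\rho_i}$.

\begin{lemma}\label{lem:presentation}
If $Z(w)$ is nonempty and contains no short root, then $w$ has a presentation. In particular every element of $\cc$ has one.
\end{lemma}

\begin{proof}
Choose $\xi'\in A_0$ and $\xi\in wA_0$ with $\xi-\xi'$ regular. Then $n_\gamma(1,w)\geq0$ on the positive system $\Pi$ defined by $\xi-\xi'$. Take $\lambda\in P$ with $\pair\lambda{\gamma^\vee}=k_\gamma(w)$ for the simple roots $\gamma$ of $\Pi$. If all these roots had $n_\gamma(1,w)\geq1$, then $\xi-\lambda$ would be strictly dominant and $\xi'-\lambda$ strictly antidominant, and $Z(w)$ would be empty. So some simple root $\gamma$ of $\Pi$ lies in $Z(w)$, and it is long.

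There is $x'\in\St$ whose linear part sends $\Pi\setminus\{\gamma\}$ onto some $\Phi_i$ and $\gamma$ to $\pm\alpha$. By \eqref{eq:length}, $[x',x'w]$ is an $i$-presentation. The last assertion follows from Shi's description of $\cc_0$ and Lemma~\ref{lem:levi}.
\end{proof}

\begin{lemma}\label{lem:ascent}
Let $x'\preceq_ix_0'\preceq_ix_0\preceq_ix$ in $\St$. If $x_0'^{-1}x_0\in\cc$, then $x'^{-1}x\in\cc$.
\end{lemma}

\begin{proof}
Lengths add in the product $(x'^{-1}x_0')(x_0'^{-1}x_0)(x_0^{-1}x)$, so $x'^{-1}x\in\cc\cup\cc_0$. The set $Z(x'^{-1}x)$ is nonempty, which excludes $\cc_0$.
\end{proof}

\subsection{Inner walls}
Consider the inner wall between $\nu_i$ and $\nu_j$. Here $\Psi\cap\Phi_i=\{\gamma,\gamma+\alpha\}$ with $\gamma=\alpha^i_j$. The hyperplanes of $W_\Psi$ cut the strip into a row of triangular prisms, numbered consecutively by
\[
 \kappa_{ij}(x)=k_\gamma(x)+k_{\gamma+\alpha}(x).
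\]
The group $\Lambda$ shifts this row transitively. Let $r^-x$ be the reflection of $x$ in the hyperplane between its prism and the preceding one, and let $r^+x$ be its reflection in the hyperplane between its prism and the following one. The maps $r^\pm$ are mutually inverse permutations of $\St$ commuting with $\Lambda$. Define
\[
 \tau_{ij}[x',x]=[r^+x',r^-x],\qquad
 q_{ij}[x',x]=\kappa_{ij}(x)-\kappa_{ij}(x').
\]
Seen from $\nu_j$ the row is reversed, so $\tau_{ji}=\tau_{ij}^{-1}$. For a family $p$ we abbreviate $q_{ij}(p_i)$ to $q_{ij}$. Applying \eqref{eq:invariant} to $\Phi_i\setminus\Psi=\Phi_j\setminus\Psi$ gives
\begin{equation}\label{eq:step}
 q_{ij}+q_{ji}=2,\qquad \deg_ip_i-\deg_jp_j=2(q_{ij}-1).
\end{equation}

\begin{lemma}\label{lem:plateau}
If $[x',x]$ is an $i$-presentation of $w$ with $q_{ij}[x',x]=1$, then $\tau_{ij}[x',x]$ is a $j$-presentation of $w$.
\end{lemma}

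\begin{proof}
The same reflection is applied to $x'$ and to $x$, so $x'^{-1}x$ is unchanged. The degree is unchanged by \eqref{eq:step}.
\end{proof}

\subsection{Outer walls}
Consider an outer wall of $\nu_i$, with subsystem $\Psi$ and root $\beta$. Project to the plane with coordinates $t=\pair\xi{\alpha^\vee}$ and $b=\pair\xi{\beta^\vee}$. The hyperplanes of $W_\Psi$ become lines, which cut the strip $0<t<1$ into \emph{$\Psi$-alcoves}. For $k\in\Z$ define the \emph{core} $\sigma_k$ by Table~\ref{tab:cores}. An element of $\St$ is \emph{above} $\sigma_k$ if its alcove lies in the region shown, and \emph{below} $\sigma_k$ if it lies in the region obtained by changing the sign of $b-b_k$.

\begin{table}[ht]
\centering
\caption{Cores for the outer walls.}\label{tab:cores}
\begin{tabular}{@{}lll@{}}
\toprule
Type of $\Psi$ & Core $\sigma_k$ & Region above $\sigma_k$\\
\midrule
$A_1\times A_1$ & the segment $b=b_k=k$ & $b-b_k>0$\\
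$B_2$ & the point $(t_k,b_k)=(\frac12,k+\frac12)$ & $b-b_k>|t-t_k|$\\
$G_2$ & the point $(t_k,b_k)=(\frac13,k)$ for $k$ odd, & $b-b_k>3|t-t_k|$\\
 & and $(\frac23,k)$ for $k$ even & \\
\bottomrule
\end{tabular}
\end{table}

In type $B_2$ the coroots of $\Psi\cap\Phi_i$ are $\beta^\vee$ and $\beta^\vee\pm\alpha^\vee$. In type $G_2$ they are $\beta^\vee$, $\frac12(\beta^\vee\pm\alpha^\vee)$ and $\frac12(\beta^\vee\pm3\alpha^\vee)$, and the cores are the vertices of type $A_2$ in the strip. In every case the region above $\sigma_k$ is the positive side of all the lines through $\sigma_k$. Let $\kappa(x)$ be the largest $k$ with $x$ above $\sigma_k$, and $\kappa'(x')$ the smallest $k$ with $x'$ below $\sigma_k$. Put
\[
 q[x',x]=\kappa(x)-\kappa'(x')+1.
\]
In type $A_1\times A_1$ this is simply $n_\beta(x',x)$. The following properties are read off from the table.
\begin{enumerate}
\item[(C1)] Acting by $\lambda\in\Lambda$ adds $\pair\lambda{\beta^\vee}$ to $\kappa$ and to $\kappa'$.
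\item[(C2)] We have $q[x',x]\geq1$ if and only if $x'$ is below and $x$ is above a common core.
\item[(C3)] Exactly one $\Psi$-alcove above $\sigma_k$ has $\sigma_k$ in its closure. For each $\gamma\in\Psi\cap\Phi_i$ it minimizes $k_\gamma$ among the $\Psi$-alcoves above $\sigma_k$. The symmetric statement holds below $\sigma_k$. These two are the only $\Psi$-alcoves, one above and one below $\sigma_k$, whose closures meet.
\end{enumerate}
For a family $p$ we put $q_\beta(p)=q(p_i)$, computed at any outer wall of any $\nu_i$ whose root is $\beta$. Proposition~\ref{prop:outer} will show that the choice does not matter.

\section{Leading terms on the periodic module}\label{sec:periodic}

Let $R=\Z[\Lambda]$ and $\M=\M_{\{\pm\alpha\}}$. This module has $\Z$-basis $\St$ and is free of rank $N$ over $R$. We write operators on the right and denote the action by $\pi:\Z[W]\to\End_R(\M)$. The pair $[x',x]$ is identified with the $R$-linear map that sends $x'$ to $x$ and kills the other $\Lambda$-orbits. The pairs form a $\Z$-basis of $\End_R(\M)$, which is therefore graded by each $\deg_i$. By the \emph{$i$-leading term} of an operator we mean its homogeneous part of highest degree.

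\begin{lemma}\label{lem:top}
For $w\in W$, every pair occurring in $\pi(B_w)$ has $\deg_i\leq\ell(w)$. The part of degree $\ell(w)$ is the sum of the $i$-presentations of $w$.
\end{lemma}

\begin{proof}
A contribution to $[x',x]$ comes from some $w'\leq w$ with $x'w'\in W_\alpha x$. By \eqref{eq:invariant} and \eqref{eq:length},
\[
 \deg_i[x',x]=\sum_{\gamma\in\Phi_i}n_\gamma(x',x'w')\leq\ell(w')-|n_\alpha(x',x'w')|.
\]
The left side equals $\ell(w)$ exactly when $w'=w$, $x'w=x$ and $x'\preceq_ix$.
\end{proof}

Put $D_{y'y}=\pi(B_{w(y',y,0)})$. It is nonzero by Lemmas~\ref{lem:presentation} and~\ref{lem:top}. Choosing representatives for the $\Lambda$-orbits in $\St$, we regard it as a matrix with entries $D_{y'y}^{mn}\in R$.

\begin{proposition}\label{prop:rankone}
We have $\pi(B_{w(y',y,\mu)})=\chi_\mu D_{y'y}$ and
\begin{equation}\label{eq:minors}
 D_{y'y}^{mn}\,D_{z'z}^{kl}=D_{y'z}^{ml}\,D_{z'y}^{kn}
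 \qquad\text{for all indices.}
\end{equation}
\end{proposition}

\begin{proof}
It suffices to check these identities at a general point $\theta$ of each component of $T_F$. The only roots trivial on $\theta$ are $\pm\alpha$. As $G$ is simply connected, the stabilizer of $\theta$ in $W_0$ is $\langle s_\alpha\rangle$. The fiber $\M_\theta$ thus has $N$ distinct $P$-weights, permuted transitively by $W_0$, and is irreducible.

By Lemma~\ref{lem:levi}, $\pi$ induces a homomorphism $\HH_\cc\otimes\C\to\End(\M_\theta)$. It is nonzero for general $\theta$ in some component. The group $Z(G)$ permutes the components transitively, and translating $\theta$ by a central element twists $\M_\theta$ by a character of $W/\Wa$. So the homomorphism is nonzero for general $\theta$ in every component. Its image is an ideal, hence it is surjective.

The center $R(G)$ acts on $\M_\theta$ by evaluation at $\theta$. The $W_0$-conjugates of $\theta$ in $T_F$ form a single $W_F$-orbit, so the finite map $T_F/W_F\to T/W_0$ is birational onto its image. By Proposition~\ref{prop:input}(3), our homomorphism therefore factors through evaluation at $\theta$, as a surjection
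\[
 \bigl(\Mat_\Y(\C),\ (a,b)\mapsto a\,\mathsf C(\theta)\,b\bigr)\longrightarrow\End(\M_\theta).
\]
This proves the first identity. Both algebras have dimension $N^2$, so the surjection is an isomorphism. Then $\mathsf C(\theta)$ is invertible, and the map has the form $a\mapsto g\,a\,\mathsf C(\theta)g^{-1}$. Thus $D_{y'y}(\theta)$ is the product of a column depending only on $y'$ and a row depending only on $y$, which gives \eqref{eq:minors}.
\end{proof}

\begin{proposition}\label{prop:leading}
For each $i\in I$ there are maps $a_i,b_i:\Y\to\St$, each inducing a bijection $\Y\to Y$, such that the pairs
\[
 p_i(y',y,\mu)=[a_i(y'),\mu*b_i(y)]\qquad(\mu\in\Lambda)
\]
have the following properties.
\begin{enumerate}
\item If $\mu$ is dominant, $p_i(y',y,\mu)$ is the $i$-leading term of $\pi(B_{w(y',y,\mu)})$.
\item The element $w(y',y,\mu)$ has an $i$-presentation if and only if $\deg_jp_j(y',y,\mu)$ attains its maximum at $j=i$. In that case $p_i(y',y,\mu)$ is its only $i$-presentation.
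\item Suppose that $\eta\in P$ lies in the closure of $\nu_i$ and of no other $\nu_j$, and that $\mu+n\eta$ is dominant for large $n$. Then $p_i(y',y,\mu+n\eta)$ is an $i$-presentation of $w(y',y,\mu+n\eta)$ for large $n$.
\end{enumerate}
In particular, $p_i$ is a bijection from $\Y\times\Y\times\Lambda$ onto the set of pairs.
\end{proposition}

\begin{proof}
Since $\rho_j$ is positive on $\Delta_F$, the $j$-leading term of $\chi_\mu$ is the unit $e^\mu$ of $R$. Hence $\pi(B_{w(y',y,\mu)})$ has highest degree
\begin{equation}\label{eq:degree}
 \deg_jD_{y'y}+\pair\mu{\rho_j}.
\end{equation}
By Lemmas~\ref{lem:presentation} and~\ref{lem:top}, the maximum of \eqref{eq:degree} over $j$ is the length of $w(y',y,\mu)$, and it is attained exactly at those $j$ for which there is a $j$-presentation. For $\eta\in P\cap H_{\alpha,0}$ we have
\[
 \pair\eta{\rho_j}\leq\tfrac12\sum_{\gamma\in\Phi}|\pair\eta{\gamma^\vee}|,
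\]
with equality exactly when $\eta$ lies in the closure of $\nu_j$. So in the situation of (3) the element has an $i$-presentation for large $n$.

Apply this with $\mu=0$ and $\eta\in\nu_i$. The $i$-presentations of $w(y',y,n\eta)$ are the pairs $[x',n\eta*x]$, where $[x',x]$ runs over the pairs in the $i$-leading term of $D_{y'y}$. For large $n$ they satisfy $n_\gamma>0$ for all $\gamma\in\Phi_i$. Two presentations of one element differ by left multiplication by some $g\in W$. By \eqref{eq:length} the linear part of $g$ preserves $\Phi_i$, so it is $1$ or $s_\alpha$, and the two pairs coincide. Thus the $i$-leading term of $D_{y'y}$ is a single pair with coefficient $1$. As a matrix it has one nonzero entry, which is a monomial.

Now take leading terms in \eqref{eq:minors}, viewed as an identity in $\End_R(\M)\otimes_R\End_R(\M)$. It follows that the row of this entry depends only on $y'$, that its column depends only on $y$, and that the monomial is a product of one depending on $y'$ and one depending on $y$. So the leading term has the form $[a_i(y'),b_i(y)]$. Statements (1)--(3) follow.

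Finally, let $[x_0',x_0]$ be an $i$-presentation of an element of $\cc$. Any $x\in\St$ has a translate $n\eta*x\succeq_ix_0$. By Lemma~\ref{lem:ascent} and (2), the orbit of $x$ contains some $b_i(y)$. So $b_i$ induces a surjection $\Y\to Y$, which is bijective because $|\Y|=|Y|$. The argument for $a_i$ is the same.
\end{proof}

\section{Crossing the walls}\label{sec:walls}

Fix a wall of $\nu_i$ with subsystem $\Psi$, and choose $\eta\in P$ in its relative interior. (In rank two, $\eta=0$.) Acting by $\eta$ fixes $k_\gamma$ for $\gamma\in\Psi$ and increases $k_\gamma$ for $\gamma\in\Phi_i\setminus\Psi$. Lemma~\ref{lem:ascent} therefore has the following consequence.

\begin{lemma}\label{lem:push}
Let $[x_0',x_0]$ be an $i$-presentation of an element of $\cc$. Suppose that $k_\gamma(x')\leq k_\gamma(x_0')$ and $k_\gamma(x_0)\leq k_\gamma(x)$ for all $\gamma\in\Psi\cap\Phi_i$. Then $[x',n\eta*x]$ is an $i$-presentation of an element of $\cc$ for large $n$.\qed
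\end{lemma}

\begin{proposition}\label{prop:inner}
For adjacent $i,j\in I$ and all $(y',y,\mu)\in\Y\times\Y\times\Lambda$,
\begin{equation}\label{eq:transport}
 \tau_{ij}\,p_i(y',y,\mu)=p_j(y',y,\mu).
\end{equation}
Every right cell of $W$ in $\cc$ contains an element that has both an $i$-presentation and a $j$-presentation.
\end{proposition}

\begin{proof}
We first find an $i$-presentation of an element of $\cc$ with $q_{ij}=1$. The proof of Proposition~\ref{prop:leading} supplies one, say $[x',x]$, with $q_{ij}\geq2$. We show that $q_{ij}$ can be lowered by one.

The prism of $x$ and the two preceding prisms share a face of codimension two, which lies on the boundary of the strip. Choose a point of this face far in the direction $\eta$ and on no hyperplane other than the three containing the face. The three alcoves of the strip around this point are represented by
\[
 x_0\preceq_i x_0s\preceq_i x_0st,
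\]
where $s,t$ are simple reflections and $st$ has order three. We have $x'\preceq_ix_0$ and $x\preceq_ix_0st$. Put $z=x'^{-1}x_0$. Then $zst\in\cc$ by Lemma~\ref{lem:ascent}. None of the three hyperplanes separates $x'$ from $x_0$, so $z$ is minimal in $z\langle s,t\rangle$. Hence $zs$ and $zst$ are related by a star operation and lie in one right cell \cite{KL79}. Thus $[x',x_0s]$ presents an element of $\cc$, and its $q_{ij}$ is one less than before.

Now fix $y',y$. Since $\Lambda$ shifts the prisms transitively, we may choose $\mu$ so that $p_i(y',y,\mu)$ has $q_{ij}=1$, and represent this pair in the same two prisms as the presentation just found. By Lemma~\ref{lem:push}, after adding a large multiple of $\eta$ to $\mu$, the pair presents an element of $\cc$. By Proposition~\ref{prop:leading}, this element is $w(y',y,\mu)$. Lemma~\ref{lem:plateau} shows that $\tau_{ij}p_i(y',y,\mu)$ is a $j$-presentation of it, so \eqref{eq:transport} holds for this $\mu$. Since $r^-$ commutes with $\Lambda$, it holds for all $\mu$. The element $w(y',y,\mu)$ also proves the last assertion.
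\end{proof}

\begin{proposition}\label{prop:outer}
At an outer wall of $\nu_i$ with root $\beta$,
\[
 q\bigl(p_i(y',y,\mu)\bigr)=\pair\mu{\beta^\vee}+1
 \qquad\text{for all }(y',y,\mu)\in\Y\times\Y\times\Lambda.
\]
\end{proposition}

\begin{proof}
Write $p_i(y',y,\mu)=[x',x]$. The function $\pair{\cdot}{\beta^\vee}$ maps $\Lambda$ onto $\Z$. By (C1) it is enough to prove two implications: if $\pair\mu{\beta^\vee}\geq0$ then $q\geq1$, and if $q=1$ then $\pair\mu{\beta^\vee}\geq0$.

Suppose that $\pair\mu{\beta^\vee}\geq0$. Then $\mu+n\eta$ is dominant for large $n$. By Proposition~\ref{prop:leading}(3),
\begin{equation}\label{eq:far}
 [x',n\eta*x]\text{ is an $i$-presentation of an element of $\cc$ for large $n$.}
\end{equation}
This pair has the same $\Psi$-alcoves as $[x',x]$. We treat the three types in turn.

In type $A_1\times A_1$ we have $q=n_\beta\geq0$, and Lemma~\ref{lem:levi} excludes $n_\beta=0$.

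In type $B_2$ let $\gamma_\pm$ be the short roots with coroots $\beta^\vee\pm\alpha^\vee$. Put $u=k_{\gamma_-}(x)+1$ and $v=k_{\gamma_+}(x)$, and define $u',v'$ from $x'$ in the same way. Table~\ref{tab:cores} gives
\[
 q=\min(u,v)-\max(u',v').
\]
By \eqref{eq:far} and the exclusion of short roots in Lemma~\ref{lem:levi}, $u>u'$ and $v>v'$. Since $\Psi$ is parabolic, there is $\lambda\in P$ with $\pair\lambda{\alpha^\vee}=1$ and $\pair\lambda{\beta^\vee}=0$. It acts on the plane by $(t,b)\mapsto(1-t,b)$, which exchanges $u$ and $v$. The same argument applied to $\mu+\lambda$ gives $v>u'$ and $u>v'$. Hence $q\geq1$.

In type $G_2$ the group $G$ itself has type $G_2$. By Lusztig's determination of the cells in this case \cite[Section~11]{Lus85}, every element of $\cc$ has a reduced factorization $w_1w_Kw_2$, with $w_K$ the longest element of the parabolic subgroup of type $A_2$. So a minimal gallery from $x'$ to $x$ crosses the three lines through a vertex of type $A_2$. The gallery stays in the strip, so that vertex is a core. As $x'\preceq_ix$, we get $q\geq1$ from (C2). This proves the first implication.

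For the second, recall that $\cc$ meets a finite parabolic subgroup $W_K$ of $\Wa$ \cite[Theorem~4.8]{Lus89}. Let $[x_0',x_0]$ be the $i$-leading term of $\pi(B_z)$ for some $z\in\cc\cap W_K$. Then $x_0'W_K$ meets $W_\alpha x_0$. The group $x_0'W_Kx_0'^{-1}$ fixes a vertex of $x_0'A_0$, and the closed strip is a strict fundamental domain for $W_\alpha$. So this vertex also lies in the closure of $x_0A_0$. The first implication gives $q[x_0',x_0]\geq1$. By (C2) and (C3), $x_0'$ and $x_0$ lie in the two $\Psi$-alcoves immediately below and above some core $\sigma_k$. By \eqref{eq:far} we may replace $x_0$ by a translate along $\eta$, so that $[x_0',x_0]$ is an $i$-presentation of an element of $\cc$.

Now let $q[x',x]=1$. By (C1) we may choose the representatives so that $x'$ is below and $x$ is above this same core $\sigma_k$. By (C3) and Lemma~\ref{lem:push}, the pair $p_i(y',y,\mu+n\eta)$ presents an element of $\cc$ for large $n$. Proposition~\ref{prop:leading} then shows that $\mu+n\eta$ is dominant, so $\pair\mu{\beta^\vee}\geq0$.
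\end{proof}

For Theorem~\ref{thm:ade} we need one computation in rank three. Let $\Phi$ be simply laced. To each path $a,k,b$ of three vertices in the Dynkin diagram attach the root
\[
 \beta_{akb}=\alpha^k_a+\alpha+\alpha^k_b.
\]
By \eqref{eq:simple}, the root $\alpha^l_b$ does not change when $l$ moves along an edge with neither end equal or adjacent to $b$, and $\alpha^a_b=\beta_{akb}$. Hence the outer wall $b$ of $\nu_l$ has root $\beta_{akb}$, where $a,k,b$ are the last three vertices on the path from $l$ to $b$. In particular every element of $\Delta_F$ has this form.

\begin{lemma}\label{lem:athree}
Let $p$ be a family with $p_k=[x',x]$, and let $\beta=\beta_{akb}$. Then
\[
 q_\beta(p)=\Bigl\lceil\frac{\kappa_{ka}(x)+\kappa_{kb}(x)}2\Bigr\rceil
 -\Bigl\lfloor\frac{\kappa_{ka}(x')+\kappa_{kb}(x')}2\Bigr\rfloor-1.
\]
Consequently $q_\beta\geq1$ implies $q_{ka}+q_{kb}\geq2$, and $q_{ka}+q_{kb}\geq3$ implies $q_\beta\geq1$.
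\end{lemma}

\begin{proof}
We compute at $\nu_a$, where $q_\beta=k_\beta(r^-x)-k_\beta(r^+x')$. Put $\gamma=\alpha^k_a$ and $\delta=\alpha^k_b$. For an element $z\in\St$ write $\kappa_{ka}(z)=2m+\epsilon$ and $\kappa_{kb}(z)=2n+\epsilon'$ with $\epsilon,\epsilon'\in\{0,1\}$, so that $k_\gamma(z)=m$ and $k_\delta(z)=n$.

If $\epsilon=0$, then $r^-$ reflects in $H_{\gamma,m}$, and $k_\beta(r^-z)=m+k_{\alpha+\delta}(z)=m+n+\epsilon'$. If $\epsilon=1$, it reflects in $H_{\gamma+\alpha,m+1}$, and $k_\beta(r^-z)=m+1+n$. In both cases
\[
 k_\beta(r^-z)=m+n+\max(\epsilon,\epsilon').
\]
Likewise $r^+$ reflects in $H_{\gamma+\alpha,m+1}$ if $\epsilon=0$ and in $H_{\gamma,m+1}$ if $\epsilon=1$, which gives
\[
 k_\beta(r^+z)=m+n+1+\min(\epsilon,\epsilon').
\]
This proves the formula. It shows that $q_\beta$ lies between $\frac12(q_{ka}+q_{kb})-1$ and $\frac12(q_{ka}+q_{kb})$, and the two implications follow.
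\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:elements}]
By Propositions~\ref{prop:leading} and~\ref{prop:inner}, the map
\[
 (y',y,\mu)\longmapsto\bigl(p_i(y',y,\mu)\bigr)_{i\in I}
\]
is a bijection from $\Y\times\Y\times\Lambda$ onto the set of families. By Proposition~\ref{prop:outer}, the family is dominant exactly when $\mu$ is dominant. In that case Proposition~\ref{prop:leading}(2) says that the members of maximal degree are precisely the presentations of $w(y',y,\mu)$. The theorem now follows from Proposition~\ref{prop:input}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
For $w=w(y',y,\mu)$, the orbit $y(w)$ is that of $b_{i_0}(y)$. We use this bijection to identify $\Y$ with $Y$. Then (1) holds, $y(w^{-1})=y'$, and $q_\beta(w)=\pair\mu{\beta^\vee}+1$.

The weights orthogonal to all $\beta^\vee$, $\beta\in\Delta_F$, form the character group $X^*(F)$. This is $\Z$ in type $A$, is generated by the class of $\alpha/2$ in type $C$ (including $B_2$), and is zero otherwise. An involution with all $q_\beta=1$ has the form $w(y,y,\chi)$ with $\chi\in X^*(F)$ and $2\chi=0$. Its class in $W/\Wa=P/Q$ is the class of $\chi$, because $w(y,y,0)\in\Wa$ and the maps $r^\pm$ preserve $\Wa$-cosets. Since $\alpha/2\notin Q$, it lies in $\Wa$ exactly when $\chi=0$. This proves (2).

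If $X^*(F)=0$, part (3) is now Proposition~\ref{prop:input}(1). In general we define $\mu(w)$ as follows. For each $\beta\in\Delta_F$ fix an outer wall with root $\beta$, belonging to some $\nu_i$. For $x\in\St$ let $\kappa_\beta(x)$ be the value of $\kappa$ at this wall on the element obtained from $x$ by applying the maps $r^-$ along the path from $i_0$ to $i$. Let $d_y$ be the distinguished involution with $y(d_y)=y$, which is given by (2). Write $p(d_y)_{i_0}=[a_y,b_y]$, choosing the representatives so that each $\kappa_\beta(b_y)$ is independent of $y$. Define $\mu(w)\in\Lambda$ by
\begin{equation}\label{eq:mu}
 p(w)_{i_0}=\bigl[a_{y(w^{-1})},\ \mu(w)*b_{y(w)}\bigr].
\end{equation}

One permitted choice is $(a_y,b_y)=(a_{i_0}(y),b_{i_0}(y))$. Indeed, by Propositions~\ref{prop:inner} and~\ref{prop:outer}, $q_\beta(p(w(y',y,0)))=1$ for all $y',y$, and this number is $\kappa_\beta(b_{i_0}(y))$ plus a term depending only on $y'$. With this choice $\mu(w(y',y,\mu))=\mu$. Any other choice is obtained by acting with elements $\lambda_y\in\Lambda$, and (C1) gives $\lambda_{y'}-\lambda_y\in X^*(F)$. It replaces $\mu$ by $\mu+\lambda_{y'}-\lambda_y$. This is conjugation by a diagonal matrix of characters of $F$, which is a based automorphism of $\Mat_Y(R(F))$ and does not change $\pair\mu{\beta^\vee}$. So (3) holds for every choice.
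\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
By inversion it suffices to show that each right cell $\Gamma$ of $\Wa$ in $\cc$ is connected under right multiplication by simple reflections. Let $y'$ be the label of the right cell $\Gamma\Omega$ of $W$, and let $\Gamma_i\subset\Gamma$ consist of the elements having an $i$-presentation. The sets $\Gamma_i$ cover $\Gamma$. Right multiplication by $\Omega$ does not move alcoves, so Proposition~\ref{prop:inner} shows that $\Gamma_i\cap\Gamma_j\neq\emptyset$ for adjacent $i,j$. As $I$ is connected, it remains to show that each $\Gamma_i$ is connected.

Put $a=a_i(y')$. Two elements of $\Gamma_i$ have presentations $[a,x_1]$ and $[a,x_2]$ with $x_1,x_2\in a\Wa$. Choose $x\in\St\cap a\Wa$ so far in the direction $\nu_i$ that $x_1\preceq_ix$ and $x_2\preceq_ix$. A minimal gallery from $x_1$ or $x_2$ to $x$ stays in $\St$ and increases for $\preceq_i$. For each term $z$ of such a gallery, $a^{-1}z\in\cc$ by Lemma~\ref{lem:ascent}. Its presentation $[a,z]$ shows that it has label $y'$, so it lies in $\Gamma_i$. The two galleries join the given elements.
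\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ade}]
In a simply laced system, two orthogonal roots span a parabolic subsystem, and every subsystem of type $A_2$ is parabolic. So the condition is necessary by Lemma~\ref{lem:levi} and Shi's description of $\cc_0$.

Conversely, let $w$ satisfy the condition. By Lemma~\ref{lem:presentation} it has an $i$-presentation for some $i$. Extend this pair to a family $p$. Suppose that $p_l$ is an $l$-presentation of $w$. At each wall of $\nu_l$ the number $q$ or $q_{lj}$ is then nonnegative, and it vanishes only if all $n_\gamma$, $\gamma\in\Psi$, vanish. The condition on $Z(w)$ excludes this. Hence
\begin{equation}\label{eq:local}
 \text{if $p_l$ presents $w$, then $q\geq1$ or $q_{lj}\geq1$ at every wall of $\nu_l$.}
\end{equation}

Orient the Dynkin diagram away from $i$. If $a\to k\to b$ is an oriented path, then $\beta_{akb}$ is the root of a wall of $\nu_i$. By \eqref{eq:local}, Lemma~\ref{lem:athree} and \eqref{eq:step},
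\[
 q_{kb}\geq2-q_{ka}=q_{ak}.
\]
So the numbers attached to the oriented edges are at least $1$ and weakly increase away from $i$. By \eqref{eq:step}, $\deg_jp_j$ is maximal at $j=i$.

It remains to check that $q_\beta\geq1$ for $\beta=\beta_{akb}$ with $a\leftarrow k\to b$. If $q_{ka}+q_{kb}\geq3$, this follows from Lemma~\ref{lem:athree}. Otherwise $q_{ka}=1$, and by monotonicity every edge on the path from $i$ to $a$ has number $1$. Lemma~\ref{lem:plateau} shows that $p_a$ presents $w$. Since $\beta$ is the root of a wall of $\nu_a$, \eqref{eq:local} gives $q_\beta\geq1$. Thus $p$ is dominant, and $w=w(p)\in\cc$ by Theorem~\ref{thm:elements}.
\end{proof}

\begin{example}
Let $G$ have type $D$ or $E$, let $k$ be the branch vertex, and take $\alpha=\alpha_k$ and $\nu_k$ dominant for $G$. Let $\lambda=\sum_j\lambda_j\omega_j$ with $\lambda_k=0$ and all other $\lambda_j\geq2$, and let $w$ be the shortest element in the double $W_0$-coset of the translation by $\lambda$. Then $k_\gamma(w)=\pair\lambda{\gamma^\vee}-1$ for $\gamma\in\Phi_k$, so $w\in\cc$ with presentation $[1,w]$. Theorem~\ref{thm:ring} and Lemma~\ref{lem:athree} give
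\[
 \pair{\mu(w)}{\beta_{akb}^\vee}=\lambda_a+\lambda_b-4,\qquad
 \pair{\mu(w)}{\alpha_j^\vee}=\lambda_j-2,
\]
where $a,b$ are distinct neighbors of $k$, and $j\neq k$ is not a neighbor of $k$. The trivial representation occurs when all these $\lambda_j$ equal $2$, that is, at the weighted Dynkin diagram of the subregular orbit. Compare \cite{CO02}.
\end{example}

\begin{remark}\label{rem:limits}
Let $G=\Sp_4$ and $w=w_0s_\alpha$, with $\alpha$ the long simple root. Then $Z(w)$ consists of one long root and its negative, but $w$ has a unique reduced expression and lies in the subregular cell. Its presentation has $q=0$. So the criterion of Theorem~\ref{thm:ade} is not enough when there are two root lengths, and the inequalities of Theorem~\ref{thm:elements} are needed.

The same element shows the limit of the method. Its orbit is regular in the Levi subgroup of a short root, yet $Z(w)$ contains no short root. Thus the analogue of Lemma~\ref{lem:presentation} fails for higher cells.
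\end{remark}

\end{document}
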